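\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\RC}{\mathsf{RC}}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\hash}{\mathsf{hash}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\Bcast}{\textsc{Broadcast}}
\newcommand{\Sum}{\textsc{Sum}}

\begin{document}

\title{Efficient Multiparty Interactive Coding with\\ Optimal Noise Resilience on Every Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study interactive coding over a synchronous network of $n$ parties and $m$ links, in which an adversary may insert, delete and substitute symbols. Gelles, Kalai and Ramnarayan gave efficient constant-rate schemes for arbitrary topologies. These tolerate an $\eps/m$ fraction of oblivious noise, or an $\eps/(m\log m)$ fraction of non-oblivious noise, provided the simulated protocol has a fixed order of speaking.

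In the same model, we give an efficient scheme that tolerates an $\eps/n$ fraction of non-oblivious noise on every connected network. This is optimal on every network, up to the constant $\eps$. The scheme needs no shared randomness and places no restriction on the order of speaking. Its rate can be made arbitrarily close to~$1$.

When the order of speaking is fixed, the scheme can be made deterministic with an advice string, and its number of rounds is linear in the communication.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{n} interactive coding scheme turns a protocol written for noiseless channels into one that survives noise. Schulman~\cite{Sch92,Sch96} showed that two parties can withstand a constant fraction of errors while communicating only a constant factor more. Rajagopalan and Schulman~\cite{RS94} extended the problem to $n$ parties connected by an arbitrary graph, under random noise.

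Under adversarial noise, the tolerable fraction must shrink as the network grows, because corrupting $O(1/n)$ of the traffic is enough to isolate some party. Jain, Kalai and Lewko~\cite{JKL15} matched this bound at constant rate on networks that contain a spanning star. Hoza and Schulman~\cite{HS16} treated all graphs, for protocols that use each of the $m$ links in every round. They obtained resilience $\Omega(1/m)$ at constant rate, and resilience $\Omega(1/n)$ with a logarithmic blowup in communication.

Gelles, Kalai and Ramnarayan~\cite{GKR1,GKR2} considered arbitrary graphs on which parties may stay silent, and allowed insertions and deletions as well as substitutions. Their schemes are efficient and have constant rate. The main theorem of~\cite{GKR1} gives resilience $\eps/m$ against an oblivious adversary, assuming shared randomness, and~\cite{GKR2} removes that assumption. Against a non-oblivious adversary,~\cite{GKR2} achieves $\eps/(m\log m)$, or $\eps/(m\log\log m)$ with shared randomness. All of these schemes require the order of speaking to be known in advance.

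The gap between these bounds and the $O(1/n)$ barrier is a factor of $n$ or more on dense graphs, and for non-oblivious noise it is unbounded even on a path. We close it.

\subsection{Our Contributions}

Write $\CC(\Pi)$ and $\RC(\Pi)$ for the communication and round complexity of a protocol~$\Pi$.

\begin{theorem}[Coding for arbitrary protocols, informal]\label{thm:general}
For every $\gamma>0$ there is an $\eps>0$ such that every protocol $\Pi$, on every connected network of $n$ parties, can be simulated efficiently and with private coins only, in the presence of an $\eps/n$ fraction of non-oblivious insertions, deletions and substitutions. The simulation communicates at most $(1+\gamma)\CC(\Pi)+O(n)$ bits, takes $O(m\cdot\RC(\Pi))$ rounds, and fails with probability $\exp(-\Omega(\CC(\Pi)/n))$.
\end{theorem}

Here the parties of $\Pi$ may decide whether to speak according to their inputs and to what they have heard. For the protocols considered in~\cite{GKR1,GKR2} we get more.

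\begin{theorem}[Coding for a fixed order of speaking, informal]\label{thm:fixed}
If $\Pi$ has a fixed order of speaking, the same resilience and communication are achieved in $O(\CC(\Pi)+n)$ rounds. The failure probability is $n^{-\Omega(1+\CC(\Pi)/n)}$, even if the adversary knows all coins in advance. Moreover, the coins can be replaced by an advice string that depends only on the network, $\gamma$ and $\CC(\Pi)$. The resulting scheme is efficient and deterministic, and it never fails.
\end{theorem}

Theorem~\ref{thm:lower} shows that on every network with $n\ge40$, no scheme of any rate tolerates an $80/n$ fraction of non-oblivious noise. The noise threshold of every connected network is therefore $\Theta(1/n)$, and it is attained efficiently at rate close to~$1$. Table~\ref{tab:compare} compares this with earlier work.

\begin{table}[h]
\caption{Coding schemes for adversarial noise. Constant factors in the noise are omitted.}
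\label{tab:compare}
\centering
\begin{tabular}{llllll}
\toprule
Scheme & Network & Order of speaking & Adversary & Noise & Communication blowup\\
\midrule
\cite{JKL15} & spanning star & restricted & non-oblivious & $1/n$ & $O(1)$\\
\cite{HS16} & any & fully utilized & non-oblivious & $1/m$ & $O(1)$\\
\cite{HS16} & any & fully utilized & non-oblivious & $1/n$ & $O(\log n)$\\
\cite{GKR1,GKR2} & any & fixed & oblivious & $1/m$ & $O(1)$\\
\cite{GKR2} & any & fixed & non-oblivious & $1/(m\log m)$ & $O(1)$\\
\cite{GKR2}, shared randomness & any & fixed & non-oblivious & $1/(m\log\log m)$ & $O(1)$\\
This work & any & arbitrary & non-oblivious & $1/n$ & $1+\gamma$\\
\bottomrule
\end{tabular}
\end{table}

Our control messages carry information in their timing. The model of~\cite{GKR1} permits this, and it costs us no extra rounds: the scheme of~\cite{GKR1} also runs for $\Theta(\CC(\Pi))$ rounds, which is a blowup of up to $O(m)$. If control bits must be sent in predetermined rounds, our method gives resilience $\eps/(n\log n)$ for a fixed order of speaking (Remark~\ref{rem:notiming}). We leave open whether that logarithm is necessary, whether the advice in Theorem~\ref{thm:fixed} can be computed deterministically in polynomial time, and how small the round blowup can be.

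\subsection{Organization}

The rest of this section explains the ideas and discusses related work. Section~\ref{sec:prelim} defines the model. Section~\ref{sec:scheme} presents the scheme, and Section~\ref{sec:analysis} proves Theorems~\ref{thm:general} and~\ref{thm:fixed}. Section~\ref{sec:lower} proves optimality. The appendices construct two auxiliary objects.

\subsection{Coding Scheme: Key Ideas}

Like~\cite{GKR1}, we alternate between simulating a chunk of $\Pi$ and checking for errors, and we rewind when a check fails. An error wastes a constant number of such iterations, so the resilience is about the reciprocal of the cost of one iteration. In~\cite{GKR1} every link is checked separately, which costs $\Theta(m)$. We need an iteration that costs $O(n)$.

Let each party write down a vector that lists the symbols it sent and received, indexed by round and link. When these vectors are added modulo~$2$, every symbol that was delivered correctly cancels, and \emph{the sum is the noise itself}. A linear hash of the sum can be accumulated along a spanning tree. One hash value per tree edge therefore checks all $m$ links.

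The hashed vector does not depend on the inputs, so we can handle a non-oblivious adversary by a union bound over noise patterns. Describing an error takes $O(\log n)$ bits, and the hash must be that long. Since an iteration lasts $\Theta(n)$ rounds anyway, we send $\frac12\log n$ bits with a single transmission, by placing it in one of about $\sqrt n$ rounds. Pipelining keeps the iteration at $O(n)$ rounds.

Errors in control messages make the parties disagree on how many chunks have been simulated. This number may be too long to send in every iteration. The root of the tree instead announces one symbol of a fixed string, read at a position that encodes its own count. The string has no large matching with itself, so the other parties can track the root's count in all but a few iterations. This takes the place of the meeting-points mechanism used in~\cite{GKR1}.

Finally, if the order of speaking is not fixed, nobody knows when $\Theta(n)$ bits have been sent and a check is due. We let each transmission raise an alarm with probability $\Theta(1/n)$, and the alarm ends the chunk. The same device bounds the traffic of a simulation that errors have derailed.

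\subsection{Related work}

The survey~\cite{Gel17} covers the field. Our starting point is~\cite{GKR1}, from which we take the model, the use of a spanning tree for control, and the quantities $G^*$ and $H^*$ in the potential. The rewind-if-error approach goes back to~\cite{Sch92}; see also~\cite{BK12,Hae14}. Haeupler~\cite{Hae14} seeded hash functions from a small-bias space and took a union bound over noise patterns, as does~\cite{GKR2}.

Several other ingredients have precedents. Cancellation of edges in a sum of linear sketches is due to Ahn, Guha and McGregor~\cite{AGM12}. Fischer and Parter~\cite{FP23} used such sketches to find mismatches between sent and received messages in highly connected networks. Tracking a walk through noisy labels is the problem solved by the trajectory codes of Ostrovsky, Rabani and Schulman~\cite{ORS09}. We solve the case we need with the self-matching strings of Haeupler and Shahrasbi~\cite{HS21}. Conveying information by timing and silence is a classical idea; see~\cite{AGS16} and the discussion in~\cite{GKR1}. Our alarms are in the spirit of randomized distributed counting~\cite{HYZ12}.

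In other multiparty models, Censor-Hillel, Gelles and Haeupler~\cite{CGH19} reach resilience $\Theta(1/n)$ on asynchronous networks of unknown topology, with blowup $O(n\log^2n)$. Aggarwal, Dani, Hayes and Saia~\cite{ADHS16} handle an unknown amount of noise over private channels with a logarithmic blowup. Under random noise of constant probability, constant rate is impossible in general~\cite{BEGH18,GK19}.

Explicit tree codes of constant rate and distance were recently found by Dittmer and Ostrovsky~\cite{DO26} and, with efficient decoding, by Wang~\cite{Wang26}. They bear on the running time of the tree-code schemes~\cite{JKL15,HS16}, but do not by themselves change the bounds in Table~\ref{tab:compare}. We do not use them.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation}
Logarithms are in base $2$, and $[k]=\{1,\dots,k\}$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $\gamma$ and on nothing else.

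\paragraph{Communication model}
The network is a connected simple graph $G=(V,E)$, known to all, with $n\ge2$ parties and $m$ edges. Each edge consists of two directed links. In each round, each directed link carries a symbol of $\{0,1,*\}$, where $*$ is silence. Sending $0$ or $1$ is a \emph{transmission}. We fix a spanning tree $\Tree$ of $G$ with root $\rho$.

\paragraph{Protocols}
A protocol $\Pi$ runs for $\RC(\Pi)\ge1$ rounds. The symbols a party sends, and its final output, are functions of its input, the round number, and the symbols it has received. Any coins of $\Pi$ are counted as part of the inputs. We have oracle access to these functions, and extend them arbitrarily to views that cannot occur without noise. $\CC(\Pi)$ is the largest number of transmissions in a noiseless execution. $\Pi$ has a \emph{fixed order of speaking} if the rounds and links of its transmissions do not depend on the inputs.

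\paragraph{Noise model}
An \emph{error} is a pair of a round and a directed link at which the received symbol differs from the sent one. This covers insertions, deletions and substitutions. The adversary is \emph{non-oblivious}: it is computationally unbounded, and it chooses its errors knowing the inputs, all coins tossed so far, and all symbols sent up to and including the current round.

For one instance of a coding scheme, $\Err$ is the number of errors and $\CC$ is the number of transmissions made by the parties. As in~\cite{GKR1}, the number of rounds is fixed in advance, while $\CC$ may depend on the noise. A scheme is \emph{resilient to a $\mu$ fraction of noise with failure probability $p$} if, for every input and every adversary, the probability that $\Err\le\mu\,\CC$ and some party misses its output in $\Pi$ is at most~$p$.

\paragraph{Small-bias strings and codes}
A random $r\in\F_2^{N}$ is \emph{$\delta$-biased} if $|\mathbb E(-1)^{\langle r,z\rangle}|\le\delta$ for all $z\ne0$. Such a string can be computed in time $\poly(N,\log(1/\delta))$ from a uniform seed of $O(\log(N/\delta))$ bits~\cite{NN93,AGHP92}. By Fourier expansion, any linearly independent $z_1,\dots,z_k$ satisfy
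\begin{equation}\label{eq:bias}
\Pr[\langle r,z_1\rangle=\dots=\langle r,z_k\rangle=0]\le2^{-k}+\delta .
\end{equation}
We also use a family of binary codes of constant rate that can be encoded, and decoded from a constant fraction $\eta_0>0$ of errors, in polynomial time~\cite{Jus72}.

\paragraph{Self-matchings}
A \emph{self-matching} of size $k$ in a string $\sigma$ is a list of pairs $(i_1,j_1),\dots,(i_k,j_k)$ with $i_1<\dots<i_k$ and $j_1<\dots<j_k$, such that $i_s\ne j_s$ and $\sigma[i_s]=\sigma[j_s]$ for all $s$. The next lemma is essentially from~\cite[Section~6.2]{HS21}. We need it for non-constant $\zeta$, and prove it in Appendix~\ref{app:string}.

\begin{lemma}\label{lem:string}
Given $L\ge1$ and $\zeta\in(0,1]$, one can compute deterministically, in time $\poly(L,1/\zeta)$, a string of $L$ symbols of $O(\log(2/\zeta))$ bits each that has no self-matching of size greater than $\zeta L$.
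\end{lemma}

\section{Coding scheme for non-oblivious adversarial channels}\label{sec:scheme}

\subsection{Overview}

The scheme has four parameters: a small constant $\eta$, a chunk size $K=\Theta(n)$, a number of iterations $T$, and a time scale $W$. We set them in Section~\ref{sec:params}.

Each party $v$ keeps a stack of \emph{records}, one for each chunk that it has simulated and not rewound. A record is tagged with the iteration that created it. Let $A_v\subseteq[T]$ be the set of tags on the stack, and call $h_v=|A_v|$ the \emph{height} of $v$. After a setup, each iteration has four phases of fixed lengths.
\begin{enumerate}
\item[(i)] \textbf{Position.} The root broadcasts a label, from which each party estimates $h_\rho$.
\item[(ii)] \textbf{Check.} The root learns a hash of the inconsistencies in the whole network.
\item[(iii)] \textbf{Command.} The root broadcasts \emph{go} or \emph{rewind}.
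\item[(iv)] \textbf{Simulation.} The participating parties simulate one chunk. This phase lasts $nW$ rounds.
\end{enumerate}

The first three phases use the following procedures, constructed in Appendix~\ref{app:control}. Let $q$ be the least power of two with $q\ge\sqrt n\,W$.

\begin{lemma}\label{lem:control}
For words of at most $d\log q$ bits, with $d\ge1$ an integer, there are deterministic procedures \Bcast{} and \Sum{} with the following properties.
\begin{enumerate}
\item[(a)] Each takes a fixed number $O(dnW)$ of rounds and makes at most $4dn$ transmissions, whatever the noise.
\item[(b)] In the absence of errors, \Bcast{} gives the root's word to every party, and \Sum{} gives the root the XOR of all parties' words.
\item[(c)] The words obtained in \Bcast{} are determined by the root's word and by the rounds, links and received symbols of the errors. If there are $e$ errors, these words take at most $e+1$ distinct values.
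\end{enumerate}
\end{lemma}

\subsection{The simulation phase}\label{sec:simulation}

There are two versions of this phase. In both, some parties are \emph{participants}. A participant continues $\Pi$ from the view stored on its stack. Its new record contains the extension of that view, together with a \emph{log} of every symbol it sent or received, silence included, in all $nW$ rounds of the phase.

\paragraph{Fixed order of speaking}
List the transmissions of $\Pi$ by round, breaking ties in a fixed way, and cut the list into chunks of $K$. The last chunk may be shorter, and all later chunks are empty. A participant $v$ plays its part in chunk $h_v+1$, whose $i$-th transmission takes place in round $i$ of the phase. A missing bit is read as $0$. Other parties are silent.

\paragraph{Arbitrary order of speaking}
Let $g=\lceil2m/n\rceil\le4m/n$. Each party $v$ splits its outgoing links into $g$ fixed batches of size at most $\lceil\deg(v)/g\rceil$. Replace each round of $\Pi$ by $g$ \emph{steps}, of which the $i$-th delivers the symbols of that round on the $i$-th batch of every party. Then $\Pi$ has $R=g\cdot\RC(\Pi)$ steps, and we append infinitely many silent ones. Even if different parties execute different steps on corrupted views, together they make at most
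\begin{equation}\label{eq:step}
\sum_v\lceil\deg(v)/g\rceil\le n+2m/g\le2n
\end{equation}
transmissions in one step each.

The phase consists of $W$ \emph{blocks}. A block is one \emph{data round} followed by $n-1$ \emph{alarm rounds}. At the start of the phase nobody is \emph{alarmed}.
\begin{itemize}
\item In a data round, each participant that is not alarmed executes its next step. For each transmission it makes, it tosses a coin with heads probability $1/K$. It becomes alarmed if any of these coins is heads.
\item Any party, participant or not, becomes alarmed if it hears a non-silent symbol from a tree neighbor in an alarm round.
\item When a party first becomes alarmed, it sends a bit to all its tree neighbors in the next alarm round of the phase, if there is one. That round may belong to the following block.
\end{itemize}
If everyone participates and there are no errors, then all parties execute the same number of steps. They stop after the first block in which a heads is tossed, or after $W$ blocks if there is none.

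\subsection{The coding scheme}

\paragraph{Labels and estimates}
Let $\sigma$ be the string of Lemma~\ref{lem:string} with
\[
L=4T,\qquad \zeta=\eta/(25n^2).
\]
A \emph{walk} of length $t$ is a sequence $0=p(0),p(1),\dots,p(t)$ with all increments in $\{1,2,3,4\}$. Let $h_v(t)$ be the height of $v$ at the start of iteration $t$. A height will change by at most $+1$ and at least $-2$ in an iteration. Hence $p_v(t)=3t+h_v(t)$, with $p_v(0)=0$, is a walk. The root's label in iteration $t$ is $\sigma[p_\rho(t)]$.

Given received labels $z_1,\dots,z_t$, the procedure \textsc{Estimate} finds a walk $\hat p$ of length $t$ that minimizes $|\{s\in[t]:\sigma[\hat p(s)]\ne z_s\}|$, and returns $\hat p(t)-3t$. It uses dynamic programming with a fixed rule for ties.

\paragraph{The vectors to be hashed}
Each party $v$ derives two binary vectors from its stack.
\begin{itemize}
\item The \emph{tag vector} $x_v$ has a coordinate for each $s\in[T]$ and each edge $e$ of $\Tree$. This coordinate is $1$ exactly when $s\in A_v$ and $v$ is an endpoint of $e$.
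\item The \emph{log vector} $y_v$ has two coordinates for each $s\in[T]$, each round of the simulation phase, and each directed link. If $s\in A_v$ and $v$ is an endpoint of the link, they hold the symbol that $v$ sent or received there in iteration $s$, under a fixed injection $\{0,1,*\}\to\F_2^2$. Otherwise they are zero.
\end{itemize}
Let $M$ be $2m$ times the number of rounds in phases (i), (iii) and (iv) of one iteration. Pad both vectors with zeros to length $N=2MT$.

\paragraph{Hash functions and setup}
Put
\[
\lambda=\lceil(2/\eta)\log(96M)\rceil,\qquad\delta=(96M)^{-2T}.
\]
A \emph{seed} generates a $\delta$-biased string, which we cut into vectors $r_{t,j}\in\F_2^N$ for $t\in[T]$ and $j\in[\lambda]$. Define the linear map $\hash_t(z)=(\langle r_{t,j},z\rangle)_{j\in[\lambda]}$. The seed has $O(T\log M)$ bits, and we pad it to at least $T$ bits.

In the setup, the root draws the seed and encodes it with the code of Section~\ref{sec:prelim}. It cuts the codeword into $T$ words of equal length, padding with fewer than $T$ bits, and sends each word with \Bcast. Every party decodes what it receives, and uses an arbitrary seed if decoding fails.

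Algorithm~\ref{alg:main} gives the whole scheme.

\begin{algorithm}[h]
\caption{A noise-resilient simulation of $\Pi$ (for party $v$)}\label{alg:main}
\begin{algorithmic}[1]
\State Run the setup, and start with an empty stack.
\For{$t=1$ to $T$}
\State $z_t\gets\Bcast(\sigma[3t+h_\rho])$ \Comment{position}
\State $a_v\gets\textsc{Estimate}(z_1,\dots,z_t)$
\State Run \Sum{} with the word $(\hash_t(x_v),\hash_t(y_v))$. \Comment{check}
\State The root sets $c_t\gets$ \emph{go} if the result is zero, and $c_t\gets$ \emph{rewind} otherwise.
\State $c\gets\Bcast(c_t)$ \Comment{command}
\State Run the simulation phase, as a participant iff $c=$ \emph{go} and $z_t=\sigma[3t+h_v]$. \Comment{simulation}
\If{$v$ was a participant}
\State Push the new record, with tag $t$.
\ElsIf{$c=$ \emph{rewind}}
\State Pop two records if $h_v>a_v$, or one if $h_v=a_v$, as far as the stack allows.
\EndIf
\EndFor
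\State Output what $\Pi$ outputs on the view stored on the stack (anything, if that view is incomplete).
\end{algorithmic}
\end{algorithm}

\subsection{Parameters}\label{sec:params}

Put $\beta=\lceil\ln(1/\eta)\rceil$ and $\theta=57\beta\eta$. Choose $\eta=\eta(\gamma)$ so small that
\[
\eta\le\min\{1/4,\eta_0/2\},\qquad\theta<1,\qquad\frac{(1+4\eta)(1+\eta)}{1-\theta}\le1+\gamma .
\]

A label has $O(\log n)=O(\log q)$ bits. By Lemma~\ref{lem:control}, $M=O(mnW)$, and $mnW\le q^6$, so $\log M=O(\log q)$. Hence hash values and setup words also have $O(\log q)$ bits, and an iteration takes $O(nW)$ rounds. An iteration has at most $2(n-1)$ alarm transmissions.

Call a transmission a \emph{data transmission} if it carries a bit of $\Pi$. By the preceding paragraph, all other transmissions, including those of the setup, number at most $\alpha nT$. The constant $\alpha\ge1$ depends only on $\eta$, and not on $K$, $T$ or $W$.

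Let $K$ be the least power of two with $K\ge\alpha n/\eta$. Given a bound $C\ge\CC(\Pi)$ and a large enough constant $T_0\ge1$, set
\begin{equation}\label{eq:params}
T=\Bigl\lfloor\frac{C}{(1-\theta)K}\Bigr\rfloor+T_0,\qquad
W=\begin{cases}\lceil K/n\rceil&\text{(fixed order)},\\ \lceil R/(\eta T)\rceil&\text{(arbitrary order)},\end{cases}\qquad
\eps=\frac{\eta^2}{8\alpha}.
\end{equation}
Then $n\le\eta K$, $\ \eps/n\le\eta/(4K)$ and $(1-\theta)KT>C$.

\section{Coding scheme for non-oblivious channels: Analysis}\label{sec:analysis}

The following is the formal version of Theorems~\ref{thm:general} and~\ref{thm:fixed}.

\begin{theorem}\label{thm:main}
Let $\gamma>0$, let $\eps=\eps(\gamma)$ be as in~\eqref{eq:params}, and let $\Pi$ be a protocol on a connected network with $\CC(\Pi)\le C$. Call an instance of Algorithm~\ref{alg:main} \emph{successful} if either $\Err>(\eps/n)\CC$, or all parties obtain their outputs in $\Pi$ and $\CC\le(1+\gamma)C+O(n)$.
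\begin{enumerate}
\item With the arbitrary-order simulation phase, the algorithm takes $O(m\cdot\RC(\Pi)+C)$ rounds. For every input and adversary, it is unsuccessful with probability at most $\min\{1/8,\exp(-\Omega(C/n))\}$.
\item If $\Pi$ has a fixed order of speaking and the fixed-order phase is used, the algorithm takes $O(C+n)$ rounds. There is a set of seeds, depending only on $G$, $C$ and $\gamma$, such that every instance with a seed in this set is successful. The set contains all but an $n^{-\Omega(1+C/n)}$ fraction of the seeds.
\end{enumerate}
In both cases the running time is $\poly(n,C,\RC(\Pi))$.
\end{theorem}

In part~2 the seed is the only randomness, so fixing a seed from the set gives the deterministic scheme. Since $\CC(\Pi)\le2m\cdot\RC(\Pi)$, taking $C=\CC(\Pi)$ in part~1 gives $O(m\cdot\RC(\Pi))$ rounds.

We first define a potential and show that it grows in every good iteration. We then bound the number of bad iterations, and then the communication.

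\subsection{The potential function}

At any point between iterations, let $H^*=\max_vh_v$. Let $G^*$ be the largest $k$ such that all stacks have the same bottom $k$ tags, and the simulation phases of those $k$ iterations had no errors. Thus $G^*\le h_v\le H^*$ for every $v$. The potential is
\[
\phi=3G^*-2H^*=G^*-2(H^*-G^*)\le G^*.
\]

At the start of iteration $t$, let
\[
X_t=\sum_vx_v,\qquad Y_t=\sum_vy_v,\qquad
Z_t=\begin{cases}X_t&\text{if }X_t\ne0,\\Y_t&\text{otherwise.}\end{cases}
\]
The coordinate of $X_t$ indexed by $s$ and a tree edge $\{u,v\}$ is $1$ exactly when $s$ lies in just one of $A_u$ and $A_v$. So $X_t=0$ if and only if all the sets $A_v$ are equal to one set $A$. In that case, for $s\in A$, each entry of $Y_t$ is the sum of the encodings of a sent symbol and the corresponding received symbol. For $s\notin A$ the entries are zero. This has two consequences.
\begin{enumerate}
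\item[(P1)] If $X_t=0$, then $Y_t$ is determined by $A$ and the errors of the simulation phases.
\item[(P2)] $Z_t=0$ if and only if $G^*=H^*$.
\end{enumerate}

\begin{lemma}\label{lem:prefix}
The bottom $G^*$ records of the parties hold their views of a common prefix of the noiseless execution of~$\Pi$. In the iterations that created these records, every party participated, and the data transmissions were exactly the transmissions of this prefix.
\end{lemma}

\begin{proof}
We use induction on $k\le G^*$. Let $s$ be the common $k$-th tag. Every party pushed a record in iteration $s$, so every party participated. None has popped that record since. Therefore, just before the push, each stack consisted of its present bottom $k-1$ records, which hold a common noiseless prefix by induction. The simulation phase had no errors, so it extended this prefix correctly and by the same amount at all parties.
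\end{proof}

\subsection{Bounding the potential increase per iteration}

Iteration $t$ has a \emph{collision} if $Z_t\ne0$ and $\hash_t(Z_t)=0$, where $\hash_t$ is defined by the root's seed. An iteration is \emph{good} if it has no error, has no collision, and $a_v=h_\rho$ for every party $v$. Otherwise it is \emph{bad}.

\begin{lemma}\label{lem:potential}
Suppose that all parties hold the root's seed. Then a good iteration increases $\phi$ by at least $1$, and a bad iteration decreases it by at most $8$.
\end{lemma}

\begin{proof}
In any iteration each party pushes at most one record and pops at most two. So $G^*$ drops by at most $2$ and $H^*$ rises by at most $1$. This proves the second claim.

In a good iteration the root obtains $(\hash_t(X_t),\hash_t(Y_t))$, by linearity. There is no collision, so by (P2) this word is zero exactly when $G^*=H^*$. Every party receives the root's label and command. Write $h=h_\rho$.

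\emph{Case 1: $G^*=H^*$.} The command is \emph{go}, and all heights equal $h$, so everyone participates. Both $G^*$ and $H^*$ rise by $1$, and so does $\phi$.

In the other cases $G^*<H^*$ and the command is \emph{rewind}. Party $v$ is left with height at least $\min\{h_v,h-1\}$. Every party of height $H^*$ pops at least one record, so $H^*$ drops by at least $1$.

\emph{Case 2: $G^*<H^*$, and either $h>G^*$ or $G^*=0$.} No record among the bottom $G^*$ is popped, so $\phi$ rises by at least $2$.

\emph{Case 3: $1\le G^*=h<H^*$.} Now $G^*$ drops by at most $1$. Parties above height $h$ pop two records and the others pop one. The new maximum height is at most $\max\{H^*-2,h-1\}=H^*-2$. So $\phi$ rises by at least $-3+4=1$.
\end{proof}

\subsection{Bounding wrong estimates and hash collisions}

\begin{lemma}\label{lem:estimates}
In every instance, at most $4\Err+\eta T$ iterations have an error or a party with $a_v\ne h_\rho$.
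\end{lemma}

\begin{proof}
Let $B$ be the set of iterations with an error, so that $|B|\le\Err$. Call $t$ \emph{noisy} if some interval of iterations $I$ that ends at $t$ has $|I\cap B|\ge|I|/4$. Every $t\in B$ is noisy. Take the last noisy iteration and its interval, then the last noisy iteration before that interval, and so on. This covers the noisy iterations by disjoint intervals in which $B$ has density at least $1/4$. So there are at most $4\Err$ noisy iterations.

Now suppose that $t$ is not noisy and that some party's estimate is wrong in iteration $t$. Let $\hat p$ be the walk found by that party, and write $p=p_\rho$. Let $s_0<t$ be the last time with $\hat p(s_0)=p(s_0)$, and put $I=(s_0,t]$ and $\ell=t-s_0$.

On $I$, the labels of $p$ differ from the received labels at most $|I\cap B|<\ell/4$ times. The same holds for $\hat p$, since otherwise following $\hat p$ until $s_0$ and $p$ afterwards would give a better walk. Hence $\sigma[p(s)]=\sigma[\hat p(s)]$ for more than $\ell/2$ times $s\in I$. Both walks are strictly increasing, and they differ throughout $I$. These pairs $(p(s),\hat p(s))$ therefore form a self-matching of size more than $|J_t|/8$ inside the interval
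\[
J_t=(p(s_0),\,p(s_0)+4\ell]\subseteq[4T].
\]
Note that $p(t)\in J_t$.

Go through the intervals $J_t$ in order of decreasing length, keeping each one that is disjoint from those already kept. Let $\Lambda$ be the total length kept. Self-matchings in disjoint intervals combine into a single self-matching, so $\Lambda/8\le4\zeta T$. Every $J_t$ meets a kept interval that is at least as long, so the union of all the $J_t$ has size at most $3\Lambda$. It contains the distinct points $p(t)$. Thus there are at most $3\Lambda\le96\zeta T\le\eta T$ such iterations $t$.
\end{proof}

Call a seed \emph{good} if every instance that uses it and has $\Err\le T$ has fewer than $\eta T$ collisions. Here we range over all protocols, inputs, coins and noise, for the given $G$, $K$, $T$, $W$ and version of the simulation phase.

\begin{lemma}\label{lem:collisions}
All but a $2(96M)^{-T}$ fraction of the seeds are good.
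\end{lemma}

\begin{proof}
The \emph{trace} of an instance consists of the root's commands $c_1,\dots,c_T$ and the list of errors in phases (i), (iii) and (iv). Each error is listed with its iteration, round, link, sent symbol and received symbol.

We claim that the trace determines $Z_1,\dots,Z_T$, regardless of the protocol, the inputs, the coins and the seed. Suppose that it determines all the sets $A_v$ at the start of iteration $t$, and all labels received before then. Then it determines the root's label. By Lemma~\ref{lem:control}(c), it also determines the label and the command that each party receives. Whether a party pushes, and how much it pops, depends only on its height, its received labels and its received command. By induction, the trace determines the sets $A_v$ at all times. It therefore determines every $X_t$, and by (P1) every $Z_t$.

Next we count the traces with at most $T$ errors. There are $2^T$ command sequences, and $\binom{2T}{T}\le4^T$ ways to choose the number of errors in each iteration. There are at most $6M$ choices for each error within its iteration. The total is at most $(48M)^T$.

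Fix such a trace, and a set $F$ of $\lceil\eta T\rceil$ iterations with $Z_t\ne0$. The conditions $\hash_t(Z_t)=0$ for $t\in F$ are $\lambda|F|$ nonzero linear equations on disjoint parts of the $\delta$-biased string. By~\eqref{eq:bias}, they all hold with probability at most $2^{-\lambda\eta T}+\delta\le2(96M)^{-2T}$. A union bound over the traces and the at most $2^T$ sets $F$ proves the lemma.
\end{proof}

\subsection{Bounding the communication}

The adversary's budget grows with $\CC$. We therefore need a bound on $\CC$ that holds for any number of errors, even when the setup has been corrupted.

\begin{lemma}\label{lem:communication}
The inequality
\begin{equation}\label{eq:cc}
\CC\le(1+4\eta)K(T+\Err)
\end{equation}
holds in every instance with the fixed-order phase. With the arbitrary-order phase, it fails with probability at most $\sum_{k\ge T}e^{-\eta^2k/4}$.
\end{lemma}

\begin{proof}
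At most $\alpha nT\le\eta KT$ transmissions are not data transmissions. It suffices to bound the data transmissions by $(1+3\eta)K(T+\Err)$. Let $e_t$ be the number of errors in iteration $t$.

\emph{Fixed order.} Let $f_t$ be the number of pairs of parties $\{u,v\}$ with $p_u(t)\ne p_v(t)$ and $\sigma[p_u(t)]=\sigma[p_v(t)]$. The iterations in which a given pair is counted yield a self-matching. Hence
\[
\sum_tf_t\le\binom n2\cdot4\zeta T\le\eta T .
\]
A participant's own label equals the label it received, and by Lemma~\ref{lem:control}(c) the received labels take at most $1+e_t$ values. A label shared by $j$ distinct heights contributes at least $j-1$ to $f_t$. So the participants have at most $1+e_t+f_t$ distinct heights. Participants of equal height simulate the same chunk, and together send at most $K$ bits. Summing over $t$ gives at most $K(T+\Err+\eta T)$ data transmissions.

\emph{Arbitrary order.} Call a block \emph{hot} if a heads is tossed in it. Remove from $\Tree$ the edges that have an error in iteration $t$, which leaves at most $1+e_t$ components. Within a component, once a party is alarmed, its neighbors are alarmed by the end of the next alarm round. So if a party tosses a heads, its whole component is alarmed by the end of that block, and tosses no further coins in this phase. Iteration $t$ thus has at most $1+e_t$ hot blocks, and there are at most $T+\Err$ in total.

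Order the transmissions of each data round by link. Call a data transmission \emph{counted} if no earlier coin of the same round was heads. By~\eqref{eq:step}, at most $2n(T+\Err)\le2\eta K(T+\Err)$ data transmissions are not counted.

Whether a transmission occurs and is counted is decided before its coin is tossed. We may therefore read the coins of the counted transmissions, in order, from one infinite sequence of independent coins. By the Chernoff bound, the first $\lceil(1+\eta)Kk\rceil$ coins of this sequence contain at most $k$ heads with probability at most $e^{-\eta^2k/4}$. Suppose that this happens for no $k\ge T$. The counted coins contain exactly one heads per hot block, so they contain at most $T+\Err$ heads. Hence there are at most $(1+\eta)K(T+\Err)$ of them.
\end{proof}

For an arbitrary order of speaking, we also need the chunks to be long enough, even if the adversary chooses which ones get rewound.

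\begin{lemma}\label{lem:progress}
With the arbitrary-order phase, the following holds except with probability $e^{-2\eta^2T/\beta^2}$. If $S$ is a set of at least $(1-55\eta)T$ iterations, and a heads was tossed in each of them, then these iterations contain more than $C$ data transmissions.
\end{lemma}

\begin{proof}
Let iteration $t$ read its coins from its own infinite sequence, and let $\xi_t$ be the position of the first heads in that sequence. The $\xi_t$ are independent, whatever the adversary does. If a heads is tossed in iteration $t$, then that iteration has at least $\xi_t$ data transmissions.

Put $\xi_t'=\min\{\xi_t,\beta K\}$. Then $\mathbb E\,\xi_t'=K\bigl(1-(1-1/K)^{\beta K}\bigr)\ge(1-\eta)K$. By Hoeffding's inequality, $\sum_t\xi_t'\ge(1-2\eta)KT$ except with the stated probability. In that event, every such $S$ satisfies
\[
\sum_{t\in S}\xi_t\ge(1-2\eta)KT-55\eta T\cdot\beta K\ge(1-\theta)KT>C.\qedhere
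\]
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

Assume that the seed is good and that~\eqref{eq:cc} holds. With the arbitrary-order phase, assume also the conclusion of Lemma~\ref{lem:progress}. We show that the instance is successful.

Suppose that $\Err\le(\eps/n)\CC$. By~\eqref{eq:cc},
\[
\Err\le\frac{\eta}{4K}\cdot2K(T+\Err)=\frac\eta2(T+\Err),
\]
and so $\Err\le\eta T$. Using~\eqref{eq:cc} again,
\[
\CC\le(1+4\eta)(1+\eta)KT\le(1+\gamma)C+O(n).
\]

Each error affects at most one of the $T$ setup words. Every party therefore receives the codeword with at most a $2\eta\le\eta_0$ fraction of wrong bits, and recovers the seed. By Lemma~\ref{lem:estimates} and the goodness of the seed, at most $6\eta T$ iterations are bad. The potential starts at $0$, so by Lemma~\ref{lem:potential} the final value of $G^*$ satisfies
\[
G^*\ge\phi\ge T-9\cdot6\eta T=(1-54\eta)T .
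\]

By Lemma~\ref{lem:prefix}, all outputs are correct provided that the bottom $G^*$ records cover all of $\Pi$. With the fixed-order phase they do, since $KG^*\ge(1-\theta)KT>C$.

With the arbitrary-order phase, suppose that they cover fewer than $R$ steps. A record whose iteration had no heads covers $W$ steps, so fewer than $R/W\le\eta T$ of these records are of that kind. The others come from at least $(1-55\eta)T$ iterations with a heads. By Lemma~\ref{lem:progress}, those iterations contain more than $C$ data transmissions. By Lemma~\ref{lem:prefix}, these are distinct transmissions of a noiseless execution of $\Pi$. This contradicts $\CC(\Pi)\le C$.

It remains to collect the bounds. We have $T=\Theta(1+C/n)$. In part~2 the only assumption was that the seed is good, which fails for at most a $2(96M)^{-T}\le n^{-T}$ fraction of the seeds. In part~1 we add the failure probabilities of Lemmas~\ref{lem:communication} and~\ref{lem:progress}. For $T_0$ large enough, the total is $\exp(-\Omega(T))$ and is at most $1/8$.

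The number of rounds is $O(TnW)$. This is $O(C+n)$ in part~2, and $O(nR+nT)=O(m\cdot\RC(\Pi)+C)$ in part~1. Generating $\sigma$, coding the seed, hashing and estimating all take polynomial time. \hfill$\square$

\begin{remark}[Control bits in predetermined rounds]\label{rem:notiming}
For a fixed order of speaking, one may implement \Bcast{} and \Sum{} by passing words bit by bit along the tour of Appendix~\ref{app:control}, reading a missing bit as $0$. Parts (b) and (c) of Lemma~\ref{lem:control} still hold, but a $w$-bit word now costs $O(nw)$ transmissions and rounds. Take $K=b\,n\lceil\log n\rceil$. Then $M=O(mK)$ and all words have $O(\log(bn))$ bits, so for a large constant $b$ there are at most $\eta KT$ non-data transmissions. The analysis above applies unchanged. It gives resilience $\eta/(4K)=\Omega(1/(n\log n))$ against non-oblivious noise, with communication $(1+\gamma)C+O(n\log n)$.
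\end{remark}

\section{Optimality of the noise resilience}\label{sec:lower}

The idea of isolating one party appears in~\cite{JKL15,HS16}. In our model a party could react to an attack by speaking more, which would raise the cost of isolating it. We therefore give a version of the attack that no party can notice.

\begin{theorem}\label{thm:lower}
Let $G$ be a connected network with $n\ge40$. Suppose that each party holds a string of the same positive length, and all must output the XOR of the strings. No protocol for this task is resilient to an $80/n$ fraction of noise with failure probability $1/8$. This holds for any amount of communication, and even with shared randomness that the adversary sees.
\end{theorem}

\begin{proof}
Suppose that such a protocol exists. Choose an input $x$ and a party $v$ uniformly and independently. Let $x'$ be $x$ with the first bit of $x_v$ flipped. Let $P$ and $P'$ be noiseless executions on $x$ and $x'$, with independent private coins and the same shared coins. Write $|P|$ for the number of transmissions in $P$, and $|P|_v$ for the number on links incident to $v$.

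We have $\sum_u|P|_u=2|P|$, and $v$ is independent of $P$. So $|P|_v\le20|P|/n$ except with probability $1/10$, and the same holds for $P'$. The pair $(P,P')$ is exchangeable, so $|P|\le|P'|$ with probability at least $1/2$. All outputs in $P'$ are correct for $x'$ except with probability $1/8$. These four events hold together with probability at least $\frac12-\frac15-\frac18>\frac18$.

Now run the protocol on $x$. The adversary simulates a copy of $v$ with input $x'_v$, and copies of all other parties with their true inputs, using fresh private coins. It rewrites the links at $v$ so that the real $v$ talks to the simulated others, and the real others talk to the simulated $v$. These two conversations are distributed as $P$ and $P'$. When the four events hold,
\[
\Err\le|P|_v+|P'|_v\le\frac{40}n|P'|,\qquad\CC\ge|P'|-|P'|_v\ge\frac{|P'|}2 .
\]
So $\Err\le(80/n)\CC$, while the real parties other than $v$ output the XOR of $x'$, which is wrong. By averaging, this has probability more than $1/8$ for some fixed $x$ and $v$, a contradiction.
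\end{proof}

\appendices

\section{Sending control words}\label{app:control}

\begin{proof}[Proof of Lemma~\ref{lem:control}]
Split a word into $d$ digits of $\log q$ bits and handle them one after another. Fix an Euler tour of $\Tree$ with positions $0,1,\dots,2n-2$, which starts and ends at $\rho$. It uses each directed tree link once. A party acts independently at each of its positions.

To \emph{relay} a digit from position $i$ to position $j>i$, give the $s$-th link of this stretch the window of rounds $s,\dots,s+q-1$. Position $i$ sends the digit $a\in\{0,\dots,q-1\}$ by transmitting in round $1+a$. If the first non-silent symbol that position $i+s$ hears in its window comes in round $s+a'$, it takes the value $a'$. Unless $i+s=j$, it then transmits on the next link in round $s+1+a'$. If it hears nothing, it takes the value $0$ and stays silent.

A relay takes fewer than $j-i+q$ rounds and makes at most one transmission per link. Two consecutive positions take the same value unless the link between them has an error.

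\Bcast{} relays each digit from position $0$ to position $2n-2$. Each party uses the values taken at its first position, so the root uses its own. Properties (a), (b) and (c) follow from the preceding paragraph.

For \Sum, each party places its digit at one of its positions in $[2n-2]$, and the other positions hold $0$. Cut $[2n-2]$ into segments of $\lceil\sqrt n\,\rceil$ consecutive positions, the last possibly shorter. First, in all segments in parallel, pass the running XOR along the segment by one-link relays. This takes $O(\sqrt n\,q)$ rounds and leaves the XOR of each segment at its last position. Then relay the running total from the end of each segment to the end of the next, where the XOR of that segment is added. There are $O(\sqrt n)$ such relays, of $O(\sqrt n+q)$ rounds each. The total arrives at position $2n-2$, which is the root.

Each link is used at most twice per digit. Since $q<2\sqrt n\,W$, the number of rounds per digit is $O(\sqrt n\,q+n)=O(nW)$.
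\end{proof}

\section{Strings without large self-matchings}\label{app:string}

\begin{proof}[Proof of Lemma~\ref{lem:string}]
Use symbols of $w=\lceil4\log(4e/\zeta)\rceil$ bits. If $L\le2^w$, take all symbols distinct. Otherwise put $k=\lceil4\log(2L)/w\rceil$, so that $2^{kw/2}\ge4L^2$. Since $L>(4e/\zeta)^4$, we have $\zeta L\ge4eL^{3/4}\ge k$.

A self-matching of size greater than $\zeta L$ contains at least $\zeta L/(2k)$ disjoint runs of $k$ consecutive pairs. The intervals spanned by the runs, taken in both coordinates, have total length at most $2L$. So some run spans at most $4k/\zeta$ positions in each coordinate. The number of possible runs of this kind is at most $L^2(4e/\zeta)^{2k}\le L^22^{kw/2}$.

The pairs of a run, viewed as edges on $[L]$, form a forest. Indeed, every position is the first entry of at most one pair and the second entry of at most one pair. A cycle would therefore give an increasing permutation of a finite set without fixed points, which is impossible. Hence a run imposes $kw$ linearly independent equations on the bits of $\sigma$.

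Draw $\sigma$ from a $2^{-kw}$-biased distribution. By~\eqref{eq:bias}, the probability that some run of this kind is matched is at most $L^22^{kw/2}\cdot2^{1-kw}\le1/2$. The seed has $O(\log(L/\zeta))$ bits, so we can try all seeds. For each one, we compute the largest self-matching by the dynamic program for longest common subsequence, with diagonal pairs forbidden.
\end{proof}

\end{document}
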